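\documentclass{article}
\usepackage{latexsym,amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\BI}{\mathbf{BI}}
\newcommand{\RCA}{\mathbf{RCA}}
\newcommand{\ACA}{\mathbf{ACA}}
\newcommand{\ATR}{\mathbf{ATR}}
\newcommand{\AC}{\mbox{-}\mathbf{AC}}
\newcommand{\CA}{\mbox{-}\mathbf{CA}}
\newcommand{\DC}{\mbox{-}\mathbf{DC}}
\newcommand{\WO}{\mathrm{WO}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\Prog}{\mathrm{Prog}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\rng}{\operatorname{rng}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\fX}{\mathfrak X}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fM}{\mathfrak M}
\newcommand{\cT}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\newcommand{\nil}{\langle\rangle}
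\newcommand{\pr}[1]{\langle #1\rangle}
\newcommand{\rs}{{\upharpoonright}}
\newcommand{\cc}{{}^\frown}
\newcommand{\KB}{<_{\mathrm{KB}}}

\begin{document}
\title{Well ordering principles from bar induction to Mahlo reflection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a well ordering principle for each theory in a hierarchy that begins with bar induction, continues with $\Delta^1_2\CA+\BI$, and ends with the second order counterpart of $\mathbf{KPM}$. Over $\RCA_0$ the principle is equivalent to the existence of $\omega$-models of the theory, and its version for arbitrary dilators is equivalent to the existence of $\beta$-models. The lowest level corresponds to a theorem of Rathjen and Valencia Vizca\'ino.
\\[1ex]
MSC 03B30 03F05 03F15 03F35
\end{abstract}

\section{Introduction}
A well ordering principle is an assertion
\[\mathbf{WOP}(f):\qquad \forall\fX\,[\WO(\fX)\to\WO(f(\fX))],\]
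in which $f$ is a computable operation on linear orderings and $\WO$ expresses well-orderedness. When $f$ comes from an ordinal representation system, the principle often says exactly that some theory has enough $\omega$-models. All models in this paper are countable and coded as in \cite[VII.2]{SOSA}. We shall use the following early example.

\begin{theorem}[Afshari, Rathjen \cite{AR}; Marcone, Montalb\'an \cite{MM}; see also \cite{R14}]\label{eps}
Over $\RCA_0$, each of $\ACA_0^+$ and $\forall\fX\,[\WO(\fX)\to\WO(\eps_\fX)]$ is equivalent to the statement that every set belongs to an $\omega$-model of $\ACA_0$.
\end{theorem}

Our starting point is the first impredicative result of this kind. It concerns a relativization $\vartheta_\fX$ of the Bachmann--Howard ordinal.

\begin{theorem}[Rathjen, Valencia Vizca\'ino \cite{RV}]\label{RV}
Over $\RCA_0$, the principle $\forall\fX\,[\WO(\fX)\to\WO(\vartheta_\fX)]$ holds if and only if every set belongs to an $\omega$-model of $\BI$.
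\end{theorem}

Thomson and Rathjen \cite{TR} went on to $\omega$-models of $\Pi^1_1\CA_0$, and Thomson \cite{Th} to $\omega$-models of $\Pi^1_1\CA+\BI$. Recently Freund, Kowalik and Manca \cite{FKM} treated $\omega$-models of $\ATR_0$ with $\Pi^1_1$ comprehension relative to one set.

A second line of work quantifies over dilators instead of well-orderings. Freund \cite{Fr} characterized $\Pi^1_1$ comprehension in this way. Freund and Rathjen extended his result by means of orderings $\psi_\nu(D)$, built from a dilator $D$ and $\nu$ collapsing functions.

\begin{theorem}[Freund, Rathjen \cite{FR}]\label{FR}
Let $\nu$ be $1$ or an infinite well-ordering. Over $\RCA_0$, $\Pi^1_1$ comprehension can be iterated along $\nu$ if and only if $\psi_\nu(D)$ is well-ordered for every dilator $D$.
\end{theorem}

For $\nu=\omega$ this characterizes the existence of $\beta$-models of $\Pi^1_1\CA_0$, which is a case of Rathjen's general conjecture on $\beta$-models \cite[Conjecture 6.1]{R14}.

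To our knowledge, neither line has gone past $\Pi^1_1$ transfinite recursion. We extend both to the theories $\BI_1,\BI_2,\ldots,\BI_\infty$ of Definition \ref{theories}. Here $\BI_1$ is $\BI$. The theory $\BI_2$ is $\Delta^1_2\CA+\BI$. It describes a recursively inaccessible universe and already proves $\Pi^1_1$ transfinite recursion. The theory $\BI_\infty$ describes a recursively Mahlo universe (cf.\ \cite{R96}). Section \ref{s2} defines, for each dilator $D$, a linear ordering $\Psi_N(D)$ that is computable from $D$. For $D(Y)=\eps_{Y+\fX}$ we denote it by $\Psi_N(\eps_{\Omega+\fX})$.

\begin{theorem}[Main Theorem]\label{main}
Fix $N\in\{1,2,3,\ldots,\infty\}$. Then $\RCA_0$ proves the equivalence of
\begin{itemize}
\item[(i)] every set belongs to an $\omega$-model of $\BI_N$,
\item[(ii)] $\forall\fX\,[\WO(\fX)\to\WO(\Psi_N(\eps_{\Omega+\fX}))]$,
\end{itemize}
and also the equivalence of
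\begin{itemize}
\item[(iii)] every set belongs to a $\beta$-model of $\BI_N$,
\item[(iv)] $\WO(\Psi_N(D))$ holds for every dilator $D$.
\end{itemize}
\end{theorem}

For $N=1$ the first equivalence is Theorem \ref{RV} with a $\psi$-function in place of $\vartheta$ (see Remark \ref{theta}). The second is a form of the case $\nu=1$ of Theorem \ref{FR}. The cases $N\ge2$ are the new ones.

\subsection{Outline of the paper}
Section \ref{s2} introduces the orderings, and Section \ref{s3} proves (i)$\Rightarrow$(ii) and (iii)$\Rightarrow$(iv). The converses take three steps. Section \ref{s4} describes a nested search for leftmost paths, any solution of which yields a model of $\BI_N$. Section \ref{s5} shows that if there is no solution, then the finite attempts at a solution can be ranked by ordinals. In Section \ref{s6} we collapse these ranks and obtain an attempt that continues forever, which is impossible. This last step takes the place of an impredicative cut elimination such as \cite{R91}. Only cuts of finite rank are ever eliminated.

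Several ingredients are borrowed. The normal form condition on terms is that of Buchholz \cite{Bu86}, relativized to dilators as in \cite{FR}. The degrees of terms imitate the degrees of inaccessibility in \cite{Ja,R90}. Section \ref{s3} adapts Buchholz' distinguished sets \cite{Bu75} and the induction outside a model from \cite{RV}. Section \ref{s5} combines Sch\"utte's deduction chains, used as in \cite{RV}, with Girard's $\beta$-logic \cite{Gi} and a simple form of operator control \cite{Bu92}; see also \cite{Fr,Je}. For leftmost paths in reverse mathematics see \cite{Ma,To}. The collapse in Section \ref{s6} owes its idea to Buchholz' $\Omega$-rule, and our treatment of $N=\infty$ was suggested by Harrington's analysis of the superjump \cite{Ha}.

\subsection{The theories $\BI_N$}
The theory $\BI$ extends $\ACA_0$ by transfinite induction for all formulas along all well-founded arithmetical relations. A $\beta$-model is an $\omega$-model that is correct about $\Sigma^1_1$ statements with parameters in the model.

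\begin{definition}\label{theories}
Put $\BI_1:=\BI$ and
\[\BI_{n+1}:=\BI+\Sigma^1_2\AC+\mbox{``every set belongs to a $\beta$-model of $\BI_n$''}.\]
The theory $\BI_\infty$ extends $\BI_2$ by the following axiom for each $\Pi^1_3$ formula $\varphi(Y)$: if $\varphi(Y)$ holds, then $Y$ belongs to a $\beta$-model of $\BI_2+\varphi(Y)$.
\end{definition}

We use these standard facts. $\BI$ proves full induction, $\ATR_0$ and $\Sigma^1_1\AC$ \cite[VII.2, V.8.3]{SOSA}. Given full induction, $\Delta^1_2\CA$, $\Sigma^1_2\AC$ and $\Sigma^1_2\DC$ are equivalent \cite[VII.6.9]{SOSA}. Every $\beta$-model satisfies $\BI$, because its well-founded relations are really well-founded and its definable classes are sets. Since $\Pi^1_1$ comprehension provides $\beta$-models, $\BI_2$ is indeed $\Delta^1_2\CA+\BI$.

\section{Nesting the Bachmann--Howard construction}\label{s2}
This section takes place in $\RCA_0$. A \emph{predilator} is a functor $D$ on linear orderings and embeddings, with a natural assignment of finite supports $\supp(\sigma)\subseteq Y$ to the elements $\sigma\in D(Y)$. It is required that the range of $D(f)$ consists of those $\sigma$ with $\supp(\sigma)\subseteq\rng(f)$. So for $Y'\subseteq Y$ we may identify $D(Y')$ with $\{\sigma\in D(Y):\supp(\sigma)\subseteq Y'\}$. A \emph{dilator} is a predilator that preserves well-orderedness. Predilators are coded by their restrictions to finite orderings; see \cite{FR}.

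The ordering $\eps_Y$ consists of the Cantor normal forms built from $0$ and $\eps$-numbers $\eps_y$ for $y\in Y$. The support of a term is the set of $y$ that occur in it. Addition, multiplication and $\alpha\mapsto\omega^\alpha$ are defined as usual and introduce no new elements of the support. We put $\omega_0(\alpha)=\alpha$ and $\omega_{n+1}(\alpha)=\omega^{\omega_n(\alpha)}$.

We write $\nil$ for the empty sequence, $u*x$ for the result of appending $x$ to $u$, and $\sqsubseteq$ for the initial segment relation. For a finite set $A$, the expression $A<x$ means that all elements of $A$ are below $x$.

\begin{definition}
Let $D$ be a predilator. Put $E(Y)=\{0,\ldots,N-1\}$, with empty supports, if $N$ is finite. Put $E=D$ if $N=\infty$. Let $R_0=\emptyset$, and let $R_{n+1}$ consist of the nonempty finite sequences over $D(R_n)\times E(R_n)$. Pairs and sequences are ordered lexicographically, with a sequence preceding its proper extensions. Then $R_n$ is a suborder of $R_{n+1}$. The elements of the linear ordering $\bigcup_nR_n$ are called \emph{terms}.

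Let $t=u*(\sigma,d)$ be a term. We call $t$ a \emph{child} of $u$, and $\deg(t):=d$ its \emph{degree}. The set $\mathrm{Sub}(t)$ of \emph{immediate subterms} consists of $\supp(\sigma)\cup\supp(d)$, together with $u$ if $u\neq\nil$. The \emph{length} of $t$ is one plus the sum of the lengths of its immediate subterms.
\end{definition}

\begin{definition}\label{normal}
For terms $t$ and $r=u*(\tau,e)$ we define finite sets $K_t(r)$ and $G_t(r)$. If $r<t$, then $K_t(r)=\{r\}$ and $G_t(r)=\emptyset$. Otherwise
\[K_t(r)=\bigcup_{x\in\mathrm{Sub}(r)}K_t(x),\qquad G_t(r)=\{\tau\}\cup\bigcup_{x\in\mathrm{Sub}(r)}G_t(x).\]
A term $t=u*(\sigma,d)$ is \emph{normal} if its immediate subterms are normal and
\begin{itemize}
\item[(N1)] $d<\deg(u)$ in case $u\ne\nil$,
\item[(N2)] $\supp(d)<t$,
\item[(N3)] $G_t(r)<\sigma$ for all $r\in\supp(\sigma)$.
\end{itemize}
$\Psi_N(D)$ is the set of normal terms, with the inherited ordering.
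\end{definition}

One may picture $t$ as the left endpoint of the interval formed by its extensions. For degree $0$ the interval is a point. For degree $1$ it reaches up to the next admissible ordinal, for degree $2$ to the next recursively inaccessible, and so on. The child $u*(\sigma,d)$ is a collapse of $\sigma$ into the interval of $u$.

\begin{lemma}\label{boot}
Each of (ii) and (iv) in Theorem \ref{main} implies $\ACA_0^+$.
\end{lemma}
\begin{proof}
The map $\alpha\mapsto\pr{(\alpha,0)}$ embeds $\eps_\fX$ into $\Psi_N(\eps_{\Omega+\fX})$, all supports being empty. So Theorem \ref{eps} applies to (ii).

For $N=1$ the terms have the form $t=\pr{(\sigma,0)}$, and (N3) amounts to $\supp(\sigma)<t$. Thus $\Psi_1(D)$ is the ordering $\psi_1(D)$ of \cite{FR}. It embeds into the terms of $\Psi_N(1+D)$ that have one entry and the least degree. By Theorem \ref{FR}, (iv) implies $\Pi^1_1$ comprehension.
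\end{proof}

\begin{remark}\label{theta}
In the notation of \cite{RV}, map $t=\pr{(\sigma,0)}$ to $\hat t=\vartheta\hat\sigma$. Here $\hat\sigma$ arises from $\sigma$ when $\eps_r$ is replaced by $\hat r$ for terms $r$, and $\eps_x$ by $\mathfrak E_x$ for $x\in\fX$. If $t<t'$ are normal, then $\sigma<\sigma'$ and $\supp(\sigma)<t'$. Induction on the sum of the lengths gives $\hat\sigma<\hat\sigma'$ and $\hat\sigma^*<\vartheta\hat\sigma'$, whence $\hat t<\hat t'$. So $\Psi_1(\eps_{\Omega+\fX})$ embeds into $\vartheta_\fX$, and the Main Theorem contains the hard direction of Theorem \ref{RV}.
\end{remark}

\section{The well-ordering proof}\label{s3}
Let $D$ be a predilator and $P=\Psi_N(D)$. In this section all terms are normal. A \emph{left sibling} of a child $t$ of $u$ is a child of $u$ below $t$. Besides the initial segments $P_{<t}$ and $P_{\le t}$ we use $P^+_t=P_{<t}\cup\{r:t\sqsubseteq r\}$, and we put $P_{\le\nil}=\emptyset$.

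Let $K(t):=K_t(t)$. For $t=u*(\sigma,d)$, this set consists of terms that are shorter than $t$ and below $t$. It includes $\supp(d)$, and it contains $u$ unless $u=\nil$. We call $t$ \emph{$Y$-ready} if $K(t)\subseteq Y$.

\subsection{Distinguished sets}
We argue in $\BI$.

\begin{definition}
Let $J$ be an initial segment of $P$. A set $Y\subseteq J$ is \emph{distinguished on $J$} if it is well-ordered and, for all $t\in J$,
\begin{equation}\label{dist}
t\in Y\iff\mbox{$t$ is $Y$-ready and its $Y$-ready left siblings are well-ordered.}
\end{equation}
The class $W$ is the union of all distinguished sets. A term $t\in W$ is \emph{complete} if some set is distinguished on $P^+_t$. For $u\in W\cup\{\nil\}$ let $\Cl(u)$ be the statement: a $W$-ready child of $u$ lies in $W$ whenever all its $W$-ready left siblings do.
\end{definition}

Being distinguished on $J$ is absolute for $\beta$-models. By $\Sigma^1_1\AC$ it is the conjunction of a $\Pi^1_1$ and a $\Sigma^1_1$ condition.

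\begin{lemma}\label{basic}
\begin{itemize}
\item[(i)] If $Y$ is distinguished on $J$, then $Y=W\cap J$.
\item[(ii)] If $(J_n,Y_n)$ is a sequence with $Y_n$ distinguished on $J_n$, then $\bigcup Y_n$ is distinguished on $\bigcup J_n$.
\item[(iii)] If $r\in W$, then $K_t(r)\subseteq W$ for every $t$.
\end{itemize}
\end{lemma}
\begin{proof}
The right side of (\ref{dist}) depends only on $Y\cap P_{<t}$. Hence distinguished sets can be restricted to smaller segments. Also, two sets distinguished on the same segment cannot have a least point of difference. As their union is well-ordered, they are equal. This gives (i). In (ii), each $Y_n$ is therefore an initial segment of the union, and the claim follows.

In (iii) we may assume $t\le r$. Induction on $x$ shows $K_t(x)=\bigcup\{K_t(y):y\in K_r(x)\}$. Take $x=r$, note that $K(r)\subseteq W$, and use induction on the length of $r$.
\end{proof}

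\begin{lemma}\label{closure}
Let $u\in W\cup\{\nil\}$. Then $\Cl(u)$ holds in each of the following cases:
\begin{itemize}
\item[(i)] no child of $u$ has children;
\item[(ii)] $\Sigma^1_2\AC$ holds and all children of $u$ in $W$ are complete.
\end{itemize}
\end{lemma}
\begin{proof}
Let $t$ be a $W$-ready child of $u$ whose $W$-ready left siblings lie in $W$. It suffices to find a set $Y$ distinguished on $P_{<t}$. For then $Y=W\cap P_{<t}$, and $Y\cup\{t\}$ is distinguished on $P_{\le t}$.

(i) Here $P_{<t}$ consists of $P_{\le u}$ and the left siblings of $t$. Let $Y$ agree with the set $W\cap P_{\le u}$ on $P_{\le u}$. By recursion on length, put a left sibling of $t$ into $Y$ if it is $Y$-ready. Induction on length gives $Y=W\cap P_{<t}$. So $Y$ is well-ordered, and (\ref{dist}) follows.

(ii) Call $(J,Y)$ \emph{tidy} if $Y$ is distinguished on $J$, if $P_{\le u}\subseteq J\subseteq P_{<t}$, and if $P_r^+\subseteq J$ for all children $r\in J$ of $u$. There is a tidy pair with $J=P_{\le u}$. Given a tidy $(J,Y)$, every $Y$-ready left sibling of $t$ lies in $W$ and so is complete. By $\Sigma^1_2\AC$ and Lemma \ref{basic}(ii), there is a tidy $(J',Y')$ such that $J'\supseteq J$ contains all these siblings.

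Iterate this step by $\Sigma^1_2\DC$ and take the union. Since each $K(r)$ is finite, we get a tidy $(J,Y)$ such that $J$ contains all $Y$-ready left siblings of $t$. A term in $P_{<t}\setminus J$ is either a left sibling of $t$ or a child of a term outside $J$. In neither case is it $Y$-ready. So $Y$ is distinguished on $P_{<t}$.
\end{proof}

\begin{lemma}\label{complete}
Let $u\in W$, and let $\fA$ be a $\beta$-model containing $D$ and $W\cap P_{\le u}$. Suppose that $\fA$ satisfies $\Cl(u)$ and ``all children of $u$ in $W$ are complete''. Then $u$ is complete.
\end{lemma}
\begin{proof}
Let $(J,Y)$ be the union of all pairs $(J',Y')\in\fA$ with $Y'$ distinguished on $J'\subseteq P_u^+$. Then $Y=W^\fA\cap P_u^+$ is distinguished on $J\supseteq P_{\le u}$. If $t\in J$ is a child of $u$, then $P_t^+\subseteq J$. For $t\in Y$ this holds by assumption. For $t\notin Y$ it holds because the set distinguished on $P_{\le t}$ is distinguished on $P^+_t$ as well.

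It remains to refute the right side of (\ref{dist}) for $t\in P^+_u\setminus J$. If $t$ is not a child of $u$, it is a child of a term outside $J$, and so it is not $Y$-ready. If $t$ is a child of $u$ and the right side holds, then there is a least $Y$-ready child of $u$ outside $Y$. This contradicts $\Cl(u)$ in $\fA$.
\end{proof}

\subsection{Induction from outside a model}
We now argue in $\ACA_0^+$, so that models have full satisfaction predicates. Let $\fM\ni D$ be an $\omega$-model of $\BI_N$, and interpret $W$ in $\fM$. Consider the hypothesis
\begin{equation}\tag{TI}
\mbox{transfinite induction along $D(W)$ holds for all classes definable in $\fM$.}
\end{equation}

\begin{lemma}\label{allcl}
Given {\rm(TI)}, $\fM$ satisfies $\Cl(u)$ for all $u\in W\cup\{\nil\}$.
\end{lemma}
\begin{proof}
First let $N$ be finite. By external induction on $n\le N$ we show that $\BI_n$ proves the following: the elements of $W$ of degree $<n$ are complete, and $\Cl(u)$ holds whenever all children of $u$ have degree $<n$. Terms of degree $0$ have no children, so Lemma \ref{closure}(i) settles $n=1$. In $\BI_{n+1}$, let $u\in W$ have degree $\le n$. Take a $\beta$-model of $\BI_n$ containing $D$ and $W\cap P_{\le u}$. By the induction hypothesis and Lemma \ref{complete}, $u$ is complete. Lemma \ref{closure}(ii) finishes the step.

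Now let $N=\infty$. The degrees of elements of $W$ lie in $D(W)$. We show by induction on $\deg(u)$ that every $u\in W$ is complete in $\fM$. By (N1) and the induction hypothesis, all children of $u$ in $W$ are complete. This is a $\Pi^1_3$ statement. Inside $\fM$, reflect it to a $\beta$-model $\fA$ of $\BI_2$ that contains $D$ and $W\cap P_{\le u}$. By Lemma \ref{closure}(ii), $\fA$ satisfies $\Cl(u)$. So $u$ is complete by Lemma \ref{complete}. Finally apply Lemma \ref{closure}(ii) in $\fM$.
\end{proof}

\begin{proposition}\label{WP}
Given {\rm(TI)}, we have $W=P$.
\end{proposition}
\begin{proof}
We claim that a normal term $t=u*(\sigma,d)$ lies in $W$ if $u\in W\cup\{\nil\}$, $\sigma\in D(W)$ and $d\in E(W)$. The proposition then follows by induction on length. We prove the claim by main induction on $\sigma$ and side induction on $d$, for all $u$ at once.

By Lemma \ref{basic}(iii), $t$ is $W$-ready. In view of $\Cl(u)$, it suffices to show $t'\in W$ for each $W$-ready left sibling $t'=u*(\sigma',d')$. For all normal $r$ we have
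\[K_{t'}(r)\subseteq W\ \wedge\ G_{t'}(r)<\sigma\ \Longrightarrow\ r\in W,\]
by induction on the length of $r$. This is trivial for $r<t'$. Otherwise $r=u'*(\tau,e)$ has $\tau<\sigma$ and, inductively, $\mathrm{Sub}(r)\subseteq W$. So the main induction hypothesis applies.

By (N3) for $t'$ and $\sigma'\le\sigma$, we obtain $\supp(\sigma')\subseteq W$. Also $\supp(d')\subseteq K(t')\subseteq W$. As $(\sigma',d')<(\sigma,d)$, one of the two induction hypotheses gives $t'\in W$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, (iii)$\Rightarrow$(iv) and (i)$\Rightarrow$(ii)]
Both hypotheses yield $\ACA_0^+$, by Theorem \ref{eps}. Let $D$ be a dilator and $\fM\ni D$ a $\beta$-model of $\BI_N$. Then $W$ is really well-ordered, and so is $D(W)$. Hence (TI) holds, and $P=W$ is well-ordered.

Next let $D(Y)=\eps_{Y+\fX}$ for a well-ordering $\fX$, and suppose that $P$ has a descending sequence. Let $\fM$ be an $\omega$-model of $\BI_N$ containing $\fX$ and this sequence. Each set $W\cap P_{\le t}$ with $t\in W$ is well-ordered in $\fM$. So (TI) will give a contradiction, by Proposition \ref{WP}.

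Let $I(\alpha)$ say that induction along $\eps_{W+\fX}$ below $\alpha$ holds for all classes definable in $\fM$. This is arithmetical in the satisfaction predicate. Gentzen's jump shows that $I(\alpha)$ implies $I(\omega^\alpha)$. Hence $I(\alpha)$ implies $I(\omega_n(\alpha+1))$ for all $n$. For $t\in W$, the terms below $\eps_t$ form the set $\eps_{W\cap P_{<t}}$, which is well-ordered in $\fM$ by Theorem \ref{eps}. Bar induction in $\fM$ gives $I(\eps_t)$. For $x\in\fX$, each term below $\eps_x$ lies below some $\omega_n(\alpha+1)$, where $\alpha$ is $0$ or an $\eps_y$ with $y<x$ in $W+\fX$. So induction along $\fX$ gives $I(\eps_x)$ for all $x$. One more use of the jump yields (TI).
\end{proof}

\section{Nested leftmost paths}\label{s4}
Fix $N$ and a set $Z$. In this section we argue in $\ACA_0$ together with the statement that the $n$th jump of every set exists for all $n$. This supplies valuations for all formulas in coded models. It holds under $\ACA_0^+$, and also inside every $\omega$-model of $\ACA_0$.

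\subsection{Addresses and worlds}
A \emph{node} is a nonempty finite sequence over $\mathbb N\cup\{\omega\}$, where $\omega$ is the largest element. A \emph{path} is an infinite such sequence. We write $s\cc n$ for the extension of $s$ by the entry $n$. Put $s<_Lt$ if $s$ and $t$ differ at some common position, and $s$ is smaller at the first one. Put $s\KB t$ if $s<_Lt$ or $s$ properly extends $t$.

An \emph{address} is a finite sequence of nodes. Addresses are ordered lexicographically with respect to $\KB$, with an address preceding its proper extensions. We write $c\lhd b$ if $c<b$ and $c\not\sqsubseteq b$. This relation persists when $c$ or $b$ is extended, and $c\lhd b\le b'$ implies $c\lhd b'$.

The pairs $(a,i)$ with $i\in\mathbb N$ are the \emph{cells} of the address $a$. Fix a primitive recursive bijection $\#$ from cells to $\mathbb N$ with
\[\#(a,i)<\#(a,i+1),\qquad\#(a,|s|-1)<\#(a*s,0).\]
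It exists because these conditions put only finitely many cells before a given one. We identify a cell with its number. Set $h(\nil)=0$ and $h(a*s)=\#(a,|s|-1)+1$. Then
\[|a|\le h(a)\le\#(a,0)<h(a*s),\qquad |s|\le h(a*s).\]

A \emph{world} is a function $F:\mathbb N\to\mathbb N\cup\{\omega\}$. It gives each address $a$ the path $F_a(i)=F(\#(a,i))$. Let $F[a]$ agree with $F$ on the cells of addresses $c\lhd a$, and have the value $\omega$ elsewhere. Let $Z_a$ be the join of $Z$, $\{a\}$ and $F[a]$. For $c\le a$, the set $Z_c$ is uniformly computable from $Z_a$.

One should think of $a$ as a subroutine call with input $Z_a$. It searches a tree from left to right, calls $a*s$ at each node $s$ that it discards, and returns the leftmost path $F_a$. To describe the trees we fix some coding.

\begin{itemize}
\item For a node or path $s$, put $s^e(i)=s(4\pr{e,i}+3)$, using Cantor's pairing function.
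\item List the machines with three oracles $(Y,\vec f,g)$, each machine infinitely often. Here $\vec f$ is a finite list of paths and $g\in\mathbb N^{\mathbb N}$. A computation of at most $m$ steps queries only arguments below $m$.
\item Fix a $\Pi^1_1$ formula $\theta(q,i,Y)$ such that each $\Pi^1_1$ condition on $n,i,Y$ is equivalent to $\theta(\pr{k,n},i,Y)$ for some odd $k$, while $\theta(\pr{k,n},i,Y)$ is false for even $k$.
\item Fix a primitive recursive function $e(q,i)\ge i$ such that machine $e(q,i)$ ignores $\vec f$, and halts for all $g$ exactly if $\theta(q,i,Y)$ holds.
\item A \emph{name} is a positive integer that codes a pair $(c,i)$, where $c$ is an address. It denotes the set computed by the $i$th Turing functional from $Z_c$, if that computation defines a set.
\end{itemize}

\begin{definition}\label{alive}
Given a world $F$, we define by recursion on $h(b)$ whether $b$ is \emph{alive} and, if so, its \emph{grade} $\gr(b)$. Addresses of grade $\infty$ also get a \emph{label} $\ell(b)$ and a finite set of \emph{claims}. The address $\nil$ is alive, with grade $N$, label $0$ and no claims. For $b=a*s$ we use three auxiliary notions.
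\begin{itemize}
\item $c$ is \emph{closed before} $b$ if $c\lhd b$, $c$ is alive, and $t<_LF_{c'}$ holds whenever $c'*t\sqsubseteq c$ and $c'\not\sqsubseteq b$.
\item An alive $c$ with $\gr(c)>0$ \emph{confirms} $q$ at the cell $(c,4\pr{e(q,i),0}+3)$ if $F$ has the value $\omega$ there. It confirms $q$ if this happens for some $i$.
\item $b$ \emph{sees} $q$ if some $c$ closed before $b$ confirms $q$ at a cell below $h(b)$. Such a $c$ has $h(c)<h(b)$.
\end{itemize}
The address $b=a*s$ is alive if $a$ is alive, $\gr(a)>0$, and the following hold.
\begin{itemize}
\item[(A1)] If $s(4p)<\omega$, then $|s|\le4p+2$.
\item[(A2)] If $s(4k+2)=n<\omega$, then $b$ does not see $\pr{k,n}$.
\item[(A3)] If $s^e(0)<\omega$, then $s^e$ has no entry $\omega$, and machine $e$ has no halting computation of at most $|s|$ steps from $(Z_a,(s^j)_{j<e},s^e)$ that uses only defined values.
\end{itemize}
If $\gr(a)$ is finite, then $\gr(b)=\gr(a)-1$. Now let $\gr(a)=\infty$. Call $b$ \emph{special} if $s=r\cc n\cc j$, where $4$ divides $|r|$, $j<\omega$, and $n$ is a name $(c,i)$ with $c\lhd a*(r\cc n\cc0)$. In that case $\ell(b)=\ell(a)+1+j$, and the claims of $b$ are those of $a$ together with $\pr{\ell(a),n}$. We put $\gr(b)=\infty$ if $b$ is special and sees none of its claims, and $\gr(b)=1$ otherwise.
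\end{definition}

Condition (A3) will produce hyperjumps, (A2) will produce choice, and (A1) ensures that enough nodes are discarded. A claim $\pr{k,n}$ is a guess that the $k$th $\Pi^1_3$ statement fails at the set named by $n$. Calls of grade $\infty$ are nested until some guess is seen to be wrong.

\begin{lemma}\label{local}
\begin{itemize}
\item[(i)] Whether $b$ is alive, and its grade, depend only on the values of $F[b]$ below $h(b)$.
\item[(ii)] Let $s$ and $s'$ have a common initial segment of length $i$, and let $\#(c,0)\le\#(a,i)$. Then $c\lhd a*s$ is equivalent to $c\lhd a*s'$.
\item[(iii)] Let $|s|\le|s'|$, and let $s\sqsubseteq s'$ or $s<_Ls'$. Then $a*s'$ sees whatever $a*s$ sees. If moreover $a*s'$ is alive, $s$ satisfies {\rm(A1)}, and $s$ agrees with $s'$ at its positions $\equiv2,3\pmod4$, then $a*s$ is alive.
\end{itemize}
\end{lemma}
\begin{proof}
Part (i) is a direct induction on $h(b)$. In (ii) only the case $a*t\sqsubseteq c$ needs attention. There $\#(a,|t|-1)<\#(c,0)$ gives $|t|\le i$, so $t$ compares with $s$ and $s'$ in the same way.

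For (iii), let $c\lhd a*s$ have a cell below $h(a*s)\le h(a*s')$. Then $c\lhd a*s'$. This holds by (ii) if $s\sqsubseteq s'$, and by transitivity otherwise. Being closed before the two addresses imposes the same conditions on $c$. This proves the first assertion, and the second follows by inspection of (A2) and (A3).
\end{proof}

\begin{definition}\label{solution}
$F$ is \emph{sound below $m$} if $a*(F_a\rs(i+1))$ is alive whenever $a$ is alive, $\gr(a)>0$ and $\#(a,i)<m$. This depends only on $F\rs m$. The world is \emph{sound} if this holds for all $m$.

An address $c$ is \emph{finished} if it is alive and $t<_LF_{c'}$ holds whenever $c'*t\sqsubseteq c$. A \emph{solution of the first kind} is a sound world whose finished addresses are well-ordered by $<$.

A \emph{spine} is a sequence $\nil=b_0,b_1,\ldots$ of alive addresses of grade $\infty$, each a child of the one before. Relative to a spine, $c$ is called \emph{finished} if it is closed before some $b_m$, and hence before all later ones. A \emph{solution of the second kind} is a sound world with a spine, such that the addresses finished in this sense are well-ordered by $<$.
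\end{definition}

\begin{lemma}\label{fin}
In any world, and for either meaning of the word, let $a$ be finished.
\begin{itemize}
\item[(i)] $a*s$ is finished if and only if it is alive and $s<_LF_a$.
\item[(ii)] Every finished $c\lhd a*s$ is closed before $a*s$.
\item[(iii)] If $s<_LF_a$, then every $c$ closed before $a*s$ is finished.
\end{itemize}
\end{lemma}
\begin{proof}
Parts (i) and (ii) are immediate from the definitions. For (iii), write $c'*t\sqsubseteq c$ and $c'*t'\sqsubseteq a*s$ with $t\KB t'$. As $c'\sqsubseteq a$, the address $c'$ is finished or lies on the spine. In the first case $t'<_LF_{c'}$, and hence $t<_LF_{c'}$. In the second case $c'=b_m$ and $c'*t\lhd b_{m+1}$. Either way $c'*t$ is finished. By (i), so is $c$.
\end{proof}

\subsection{Solutions yield $\beta$-models}
Fix a solution of either kind. For a finished $a$ with $\gr(a)>0$ put
\[a^{(p)}=a*((F_a\rs4p)\cc0),\qquad C_a=\{c:c\lhd a^{(p)}\mbox{ for some }p\}.\]

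\begin{lemma}\label{left}
Let $a$ be finished, $\gr(a)>0$ and $f=F_a$.
\begin{itemize}
\item[(i)] All $a^{(p)}$, and all $a*((f\rs4p)\cc n\cc j)$ with $n,j<\omega$, are finished. We have $a^{(p)}\lhd a^{(p+1)}$, and $C_a$ contains all extensions of $a*s$ for $s<_Lf$.
\item[(ii)] For each path $f'<_Lf$, some $a*(f'\rs m)$ is not alive.
\item[(iii)] We have $f^e(0)<\omega$ if and only if machine $e$ diverges on $(Z_a,(f^j)_{j<e},g)$ for some $g$. In that case $f^e$ is such a $g$. In particular, $a$ confirms $q$ if and only if $\exists i\,\theta(q,i,Z_a)$.
\end{itemize}
Moreover, there is no infinite sequence of finished addresses in which each is a child of the one before.
\end{lemma}
\begin{proof}
Soundness and (A1) give $f(4p)=\omega$ for all $p$. So (i) follows from Lemma \ref{local}(iii) with $s'=f\rs(4p+2)$. If (ii) failed, the addresses $a*(f'\rs m)$ for large $m$ would be finished and descending.

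In (iii), if $f^e(0)<\omega$, then $f^e$ is as required by (A3). Suppose that $f^e(0)=\omega$ although a suitable $g$ exists. Obtain $f'$ from $f$ by replacing $f^e$ with $g$, and each $f^j$ for $j>e$ with the constant $\omega$. The first change is at position $4\pr{e,0}+3$, so $f'<_Lf$. Every $a*(f'\rs m)$ satisfies (A1) and (A3). By Lemma \ref{local}(iii) it satisfies (A2) as well. This contradicts (ii).

Finally, let $a_0,a_1,\ldots$ be a sequence as in the last assertion. By (i) there are $p_i$ with $a_{i+1}\lhd a_i^{(p_i)}$. Then the finished addresses $a_i^{(p_i)}$ descend.
\end{proof}

Let $a$ be finished. If $\gr(a)=1$, let $\fM_a$ be the Turing ideal generated by $Z_a$ and the paths $(F_a)^e$. If $\gr(a)\ge2$, let $\fM_a$ be the Turing ideal generated by the sets $Z_{a^{(p)}}$. In both cases $Z_a\in\fM_a$, and $\fM_a$ has a code arithmetical in $Z_b$ whenever $a\lhd b$.

\begin{proposition}\label{models}
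$\fM_a$ is a $\beta$-model. It satisfies $\BI_n$ if $\gr(a)=n$ is finite, and $\BI_2$ if $\gr(a)=\infty$.
\end{proposition}
\begin{proof}
Put $f=F_a$. First let $\gr(a)=1$. By Kleene's normal form, a $\Sigma^1_1$ statement with parameters in $\fM_a$ says that some machine $e$ diverges on $(Z_a,(f^j)_{j<e},g)$ for some $g$, where any such $g$ computes a witness. Here we use that each machine has arbitrarily large indices. By Lemma \ref{left}(iii), every true statement of this form has a witness in $\fM_a$. So $\fM_a$ is closed under the jump and is a $\beta$-model. Hence it satisfies $\BI$.

Now let $\gr(a)\ge2$. Each $a^{(p)}$ has positive grade. By Lemma \ref{left}(iii), $Z_{a^{(p+1)}}$ computes the hyperjump of $Z_{a^{(p)}}$, as well as witnesses for the true $\Sigma^1_1$ statements about $Z_{a^{(p)}}$. So $\fM_a$ is a $\beta$-model of $\Pi^1_1$ comprehension. Each of its sets lies in some $\fM_{a^{(p)}}$, and these models have codes in $\fM_a$. The grade of $a^{(p)}$ is $\gr(a)-1$ in the finite case and $1$ otherwise. By induction on the grade, it remains only to verify $\Sigma^1_2\AC$.

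Suppose $\fM_a\models\forall n\exists Y\varphi(n,Y,Y_0)$, where $\varphi$ is $\Pi^1_1$ and $Y_0\le_TZ_{c_0}$ with $c_0\in C_a$. Choose $k$ such that $\exists i\,\theta(\pr{k,n},i,Z_c)$ expresses
\[c_0\lhd c\ \wedge\ \exists Y\le_TZ_c\ \varphi(n,Y,Y_0).\]
For each $n$, some $a^{(p)}$ confirms $\pr{k,n}$. By Lemma \ref{fin}(ii), $a*(f\rs m)$ sees $\pr{k,n}$ for large $m$. So (A2) forces $f(4k+2)=\omega$.

Given $n$, let $f'<_Lf$ result from changing this entry to $n$. By Lemma \ref{left}(ii), some $b=a*(f'\rs m)$ is not alive, and necessarily $m>4k+2$. By Lemma \ref{local}(iii), the only possible reason is that $b$ sees $\pr{k,n}$. The confirming address $c$ is finished by Lemma \ref{fin}(iii), and $c\lhd b\lhd a^{(k+1)}$. Thus every $n$ has a witness $Y$ computable from the single set $Z_{a^{(k+1)}}$. By $\Pi^1_1$ comprehension, $\fM_a$ contains the sequence of the witnesses with least index.
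\end{proof}

\begin{lemma}\label{chain}
Let $a$ be finished with $\gr(a)=\infty$, and suppose that no finished address confirms a claim of $a$. Then for each name $n=(c,i)$ with $c\in C_a$, some finished address in $C_a$ confirms $\pr{\ell(a),n}$.
\end{lemma}
\begin{proof}
Suppose not. We construct finished addresses $a=a_0,a_1,\ldots$ of grade $\infty$, each a child of the one before. This contradicts Lemma \ref{left}.

Choose $p$ with $c\lhd a^{(p)}$. Put $a_{l+1}=a_l*((F_{a_l}\rs4p)\cc n\cc j)$, where $j\le1$ makes $\ell(a_l)+1+j$ even. This address is finished and special. Its claims are those of $a$, the claim $\pr{\ell(a),n}$, and claims $\pr{k,n}$ with $k$ even. By Lemma \ref{fin}(iii), whatever it sees is confirmed by a finished address in $C_a$. So our assumptions and the choice of $\theta$ ensure that it sees none of its claims. Hence its grade is $\infty$.
\end{proof}

\begin{theorem}\label{solmodel}
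If there is a solution, then $Z$ belongs to a $\beta$-model of $\BI_N$.
\end{theorem}
\begin{proof}
For finite $N$ the solution is of the first kind, and $\fM_{\nil}$ is as required. Let $N=\infty$. If $\nil$ were finished, Lemma \ref{chain} would yield a finished address confirming some $\pr{0,n}$, contrary to the choice of $\theta$. So the solution has a spine.

Write $b_{m+1}=b_m*(r_m\cc n_m\cc j_m)$ and put $c_m=b_m*(r_m\cc0)$. Names are positive, so $b_m<c_m\lhd b_{m+1}$. By Lemma \ref{local}(iii), $c_m$ is alive. It is finished and has grade $1$. As before, the Turing ideal $\fM$ generated by the sets $Z_{c_m}$ is a $\beta$-model containing $Z$.

We verify the reflection axiom in $\fM$. This suffices, for it implies the remaining axioms of $\BI_2$. In particular, to get $\Sigma^1_2\AC$ one reflects the premise and chooses inside the smaller model.

Suppose $\fM\models\forall Y\exists Y'\varphi(Y,Y',Y_0)$, where $\varphi$ is $\Pi^1_1$ and $Y_0\le_TZ_{c_l}$. Choose an odd $k$ such that, for names $n=(c',i')$, the formula $\exists i\,\theta(\pr{k,n},i,Z_c)$ expresses
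\begin{quote}
$c_l\lhd c$ and $c'\lhd c$, and if $n$ denotes a set $Y$, then $\varphi(Y,Y',Y_0)$ holds for some $Y'\le_TZ_c$.
\end{quote}
No finished address confirms a claim made on the spine. Otherwise $b_m$ would see one of its own claims for large $m$. On the other hand, each $\pr{k,n_m}$ is confirmed by $c_{m'}$ for large $m'$, since a set denoted by $n_m$ lies in $\fM$. As $\pr{\ell(b_m),n_m}$ is a claim of $b_{m+1}$, we conclude that $k\ne\ell(b_m)$ for all $m$.

Hence $\ell(b_m)<k<\ell(b_{m+1})$ holds for some $m$. Take $j<j_m$ such that $a=b_m*(r_m\cc n_m\cc j)$ has label $k$. This address is special and has the same claims as $b_{m+1}$. By Lemma \ref{local}(iii), it is alive and has grade $\infty$. It is finished, being closed before $b_{m+1}$. So $\fM_a$ is a $\beta$-model of $\BI_2$ with a code in $\fM$. Every set in $\fM_a$ has a name $(c',i')$ with $c'\in C_a$. Lemma \ref{chain} now shows that $Y_0\in\fM_a$ and $\fM_a\models\forall Y\exists Y'\varphi(Y,Y',Y_0)$.
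\end{proof}

\section{Deduction chains and rank functions}\label{s5}
From now on we work in $\ACA_0^+$.

\begin{definition}
An \emph{ordered tree} is a nonempty tree $\cT\subseteq\mathbb N^{<\omega}$ with a linear ordering $O_p$ on a subset of $\{0,\ldots,|p|-1\}$ for each $p\in\cT$. For $p\sqsubseteq q$ we require that $O_p$ is the restriction of $O_q$ to the numbers below $|p|$. For an infinite branch $f$ put $O_f=\bigcup_mO_{f\rs m}$.

A \emph{position} over a linear ordering $Y$ is a pair $\pi=(p,v)$, where $p\in\cT$ and $v:O_p\to Y$ is an embedding. Positions form a tree under extension. For a predilator $D$, a \emph{rank function} into $D(Y)$ is a map $\rho$ on these positions that decreases strictly under proper extension and satisfies $\supp(\rho(p,v))\subseteq\rng(v)$.
\end{definition}

\begin{proposition}\label{rank}
Let $\cT$ be an ordered tree that is recursive in $Z$.
\begin{itemize}
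\item[(a)] Suppose that for each infinite branch $f$, induction along $O_f$ fails for some set arithmetical in $Z\oplus f$. Then there is a well-ordering $\fX$ such that, for each well-ordering $Y$, there is a rank function into $\eps_{Y+\fX}$.
\item[(b)] Suppose that $O_f$ is ill-founded for each infinite branch $f$. Then there is a dilator $S$ such that, for each $Y$, there is a rank function into $\eps_{S(Y)}$.
\end{itemize}
\end{proposition}

For (b), view a position as the sequence of pairs $(p(i),v(i))$, with a dummy value where $v$ is undefined. Let $S(Y)$ be the Kleene--Brouwer ordering of the positions over $Y$, with $\supp(p,v)=\rng(v)$. This is a predilator. If $Y$ were well-ordered and $S(Y)$ were not, an infinite branch of positions would embed some $O_f$ into $Y$. So $S$ is a dilator, and we take $\rho(\pi)=\eps_\pi$. The rest of this section proves (a).

We use first order arithmetic with additional relation symbols for $Z$, for the graph of $f$, and for $\prec$, which stands for $O_f$. Sentences are in negation normal form. A sentence $C$ that is not a literal is \emph{conjunctive} or \emph{disjunctive}, with components $C_n$ for $n\in\mathbb N$. These are its numerical instances, or its two immediate subformulas listed with repetitions.

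We say that $p\in\cT$ \emph{verifies} a literal if the literal is true according to $Z$, $p$ and $O_p$, and any arguments of $f$ or $\prec$ in it are below $|p|$. Let $A_0,A_1,\ldots$ list the sentences $\Prog(\prec,\varphi)\to\forall x\,\varphi(x)$ of transfinite induction. List all pairs $(C,n)$ as \emph{tasks}, each infinitely often.

\begin{definition}
A \emph{deduction chain} is a sequence $(p_0,\Gamma_0),\ldots,(p_m,\Gamma_m)$ that starts with $(\nil,\emptyset)$ and satisfies the following for $i<m$.
\begin{enumerate}
\item $p_i$ verifies no literal of $\Gamma_i$, and $p_{i+1}$ is an immediate successor of $p_i$ in $\cT$.
\item $\Gamma_{i+1}=\Gamma_i\cup\{\neg A_i\}\cup\Delta$, where $\Delta$ depends on the $i$th task $(C,n)$. If $C\in\Gamma_i$ is disjunctive, then $\Delta=\{C_n\}$. If $C\in\Gamma_i$ is conjunctive, then $\Delta=\{C_j\}$ for some $j$. Otherwise $\Delta=\emptyset$.
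\end{enumerate}
\end{definition}

Suppose that the tree of deduction chains had an infinite branch, and put $f=\bigcup p_i$. Induction on sentences shows that all members of $\bigcup\Gamma_i$ are false for $Z$, $f$ and $O_f$. So all $A_i$ are true, contrary to the hypothesis of (a). Thus the tree is well-founded.

Let $\fX$ be its Kleene--Brouwer ordering with a new least element $x_0$, and put $\Omega=\eps_{x_0}$. Fix a well-ordering $Y$. By Theorem \ref{eps}, $\eps_{Y+\fX}$ is well-ordered.

\begin{definition}
Let $\pi=(p,v)$ be a position over $Y$, let $\alpha\in\eps_{Y+\fX}$, let $k\in\mathbb N$, and let $\Gamma$ be a finite set of sentences. We have $\pi\vdash^\alpha_k\Gamma$ if $\supp(\alpha)\subseteq\rng(v)$ and one of the following holds. Each premise has its own ordinal $\alpha'<\alpha$.
\begin{itemize}
\item[(Ax)] $p$ verifies a literal of $\Gamma$.
\item[$(\wedge)$] Some $C\in\Gamma$ is conjunctive, and $\pi\vdash^{\alpha'}_k\Gamma,C_n$ for all $n$.
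\item[$(\vee)$] Some $C\in\Gamma$ is disjunctive, and $\pi\vdash^{\alpha'}_k\Gamma,C_n$ for some $n$.
\item[(Cut)] $\pi\vdash^{\alpha'}_k\Gamma,C$ and $\pi\vdash^{\alpha'}_k\Gamma,\neg C$ for some $C$ of logical depth $<k$.
\item[(Move)] $\pi'\vdash^{\alpha'}_k\Gamma$ for all immediate successors $\pi'$ of $\pi$.
\end{itemize}
\end{definition}

Formally, a derivation is an index of a locally correct labelled tree that is recursive in $Z\oplus Y$. This is an arithmetical notion. The constructions below are uniform in the indices, so the recursion theorem defines them. Arithmetical transfinite induction proves them correct.

\begin{lemma}\label{cut}
\begin{itemize}
\item[(i)] Derivability persists when $\pi$ is extended and $\alpha,k,\Gamma$ are enlarged, as long as the support condition holds.
\item[(ii)] $\pi\vdash^\alpha_{k+1}\Gamma$ implies $\pi\vdash^{\omega^\alpha}_k\Gamma$.
\end{itemize}
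\end{lemma}
\begin{proof}
(i) Use induction on $\alpha$. If the last rule is (Move) and $\pi$ is properly extended, apply the induction hypothesis to the premise that lies in the direction of the extension.

(ii) Induction on $\alpha$ shows that a conjunctive member $C$ of a derivable sequent may be replaced by any $C_n$. It also shows that a literal may be deleted if $p$ verifies its negation. Now let $C$ have depth $\le k$ and be disjunctive or a literal. Then
\[\pi\vdash^\alpha_k\Gamma,\neg C\quad\mbox{and}\quad\pi\vdash^\beta_k\Gamma,C\quad\mbox{imply}\quad\pi\vdash_k^{\alpha+\beta}\Gamma,\]
by induction on $\beta$. If $C$ is the verified literal of an axiom, delete $\neg C$ from the first derivation. If $C$ is inferred from $C_n$, apply the induction hypothesis, replace $\neg C$ by $\neg C_n$ in the first derivation, and cut on $C_n$. Otherwise apply the induction hypothesis to the premises and repeat the rule. For (Move) this uses (i), to carry the first derivation to each $\pi'$.

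Now (ii) follows by induction on $\alpha$, since $\alpha',\alpha''<\alpha$ implies $\omega^{\alpha'}+\omega^{\alpha''}<\omega^\alpha$. The support condition is preserved throughout.
\end{proof}

\begin{lemma}\label{ti}
$\pi\vdash^{\Omega\cdot3}_0A_i$ holds for all $\pi$ and $i$.
\end{lemma}
\begin{proof}
Any literal is decided after a fixed finite number of moves. Hence $\pi\vdash_0^{\omega\cdot2}C,\neg C$ for all $C$. Write $\Prog$ for $\Prog(\prec,\varphi)$. By induction on $v(x)\in Y$ we show, for all $\pi=(p,v)$ and $x\in O_p$,
\[\pi\vdash_0^{\gamma\cdot2}\neg\Prog,\varphi(x),\qquad\mbox{where }\gamma=\eps_{v(x)}.\]
Let $y\in\mathbb N$, and let $\pi'=(p',v')$ extend $\pi$ with $x,y<|p'|$. Either $p'$ verifies $\neg\,y\prec x$, or $v'(y)<v'(x)$ and the induction hypothesis applies to $y$. In both cases $\pi'\vdash^\gamma_0\neg\Prog,\ y\prec x\to\varphi(y)$. Finitely many layers of (Move), followed by $(\wedge)$, give
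\[\pi\vdash_0^{\gamma+\omega}\neg\Prog,\ \forall y\,(y\prec x\to\varphi(y)).\]
Use $(\wedge)$ with the sequent $\neg\varphi(x),\varphi(x)$, and then $(\vee)$ for $\neg\Prog$. This completes the induction step.

The same step works for an arbitrary $x\in\mathbb N$ if we take $\gamma=\Omega$. Three more inferences yield $A_i$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{rank}(a)]
Let $\xi$ be a deduction chain that ends with $(p_i,\Gamma_i)$. We show $\pi\vdash^{\eps_\xi+1}_0\Gamma_i$ for all positions $\pi=(p_i,v)$, by induction on $\xi\in\fX$.

Assume that (Ax) does not apply, and let $\pi'=(p',v')$ be an immediate successor of $\pi$. Let $\xi'$ continue $\xi$ by $(p',\Gamma_i\cup\{\neg A_i\}\cup\Delta)$. Apply the induction hypothesis to $\xi'$, cut with Lemma \ref{ti}, and use Lemma \ref{cut}(ii). We obtain $\pi'\vdash_0^\alpha\Gamma_i,\Delta$ with $\alpha=\omega_k(\eps_{\xi'}+2)<\eps_\xi$ for some $k$. This holds for each admissible $\Delta$. So $(\wedge)$, $(\vee)$ or Lemma \ref{cut}(i) gives $\pi'\vdash_0^{\eps_\xi}\Gamma_i$, and (Move) completes the induction.

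In particular, the empty sequent has a cut-free derivation at the empty position. Such a derivation can use no rule other than (Move). Its ordinal labels form a rank function.
\end{proof}

\section{Proof of the Main Theorem: the hard direction}\label{s6}
\subsection{The tree of attempts}
Fix $N$ and $Z$. We arrange the finite parts of potential solutions in an ordered tree. In its orderings, an address $c$ is represented by the number $\#(c,0)$, and addresses are compared by $<$.
\begin{itemize}
\item $\cT_1$ consists of the sequences $F\rs m$ with $F$ sound below $m$. The attached ordering consists of the finished addresses $c\ne\nil$ with $\#(c,0)<m$.
\item $\cT_2$ is used only for $N=\infty$. It consists of the pairs $(F\rs m,b)$ with $|b|=m$, read as sequences of $m$ pairs, such that $F$ is sound below $m$ and each $b'\sqsubseteq b$ with $h(b')\le m$ is alive of grade $\infty$. The attached ordering consists of the addresses $c$ closed before $b$ with $\#(c,0)<m$.
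\end{itemize}
By Lemma \ref{local}(i) and $|c|\le h(c)\le\#(c,0)$, these are ordered trees recursive in $Z$. Let $\cT$ be their disjoint union with the roots identified. An infinite branch $f$ of $\cT$ with $O_f$ well-ordered is a solution. In the rest of the paper, ``finished'' has its first meaning, without a spine.

\subsection{Collapsing}
\begin{theorem}[Collapsing Theorem]\label{collapse}
Let $S$ be a predilator, $D(Y)=\eps_{S(Y)}$ and $P=\Psi_N(D)$. If the positions of $\cT$ over $P$ have a rank function $\rho$ into $D(P)$, then $D(P)$ is ill-founded.
\end{theorem}

We shall embed the finished addresses of the constant world $\omega$ into $P$. The value of $a*s$ will be the collapse of an ordinal belonging to another world, in which the call $a$ returns a path that begins with $s$. All worlds in the proof have only finitely many values other than $\omega$. So they are finite objects, and the inductions below are arithmetical.

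For $b=a*s$, let $F^b$ result from $F[b]$ by writing $s$ into the first $|s|$ cells of $a$. These are exactly the cells of $a$ below $h(b)$. Call $b$ \emph{available} in $F$ if it is alive and $F[b]$ is sound below $h(b)$. This depends only on $F[b]\rs h(b)$.

\begin{lemma}\label{avail}
\begin{itemize}
\item[(i)] If $F$ is sound below $m$, then so is every $F[b]$. Hence all alive $b$ with $h(b)\le m$ are available in $F$.
\item[(ii)] If $b$ is available in $F$, then so is each alive $c<b$ with $h(c)\le h(b)$.
\item[(iii)] If $b\ne\nil$ is available in $F$, then $F^b$ is sound below $h(b)$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) If $c\lhd b$, then $c$ has the same path in $F$ and $F[b]$. By Lemma \ref{local}(i), $c$ and its children also have the same status in both worlds. Any other address has the constant path $\omega$ in $F[b]$, whose initial segments satisfy (A1)--(A3) trivially.

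(ii) follows from (i), since $F[c]=(F[b])[c]$.

(iii) Argue as in (i), starting from $F[b]$. The only new case is the address $a$, where $b=a*s$. By Lemma \ref{local}(i), $b$ is alive in $F^b$. By Lemma \ref{local}(iii), so are all $a*(s\rs i)$ with $0<i\le|s|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{collapse}]
Put $v_F(\nil)=\nil$. By recursion on $m$ we define terms $v_F(b)$, for all $F$ and all $b\neq\nil$ that are available in $F$ with $h(b)\le m$. We maintain three properties.
\begin{itemize}
\item[(V1)] $v_F(b)$ depends only on $b$ and $F[b]\rs h(b)$.
\item[(V2)] $v_F$ is strictly increasing.
\item[(V3)] $v_F(b)$ is normal.
\end{itemize}
Assume that this has been done for all addresses with $h<m$.

\medskip\noindent\emph{Step 1: ordinals for attempts.}
Let $p=F\rs k\in\cT_1$ with $k\le m$. The addresses in $O_p$ have $h<m$ and are available. So $\pi(p)=(p,v_F\rs O_p)$ is a position over $P$. By (V1) it depends only on $p$, and $\pi(q)$ extends $\pi(p)$ when $q$ extends $p$. In $D(P)$ put
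\[w(p)=\omega^{\omega^{\rho(\pi(p))}},\qquad\lambda(p)=\sum_{i<|p|}w(p\rs i)\cdot p(i),\qquad o(p)=\lambda(p)+w(p)\cdot(\omega+1).\]
The support of $o(p)$ consists of values $v_F(c)$ with $c\in O_p$. Since $\rho$ decreases, we have $w(p\cc x)\cdot(\omega+1)<w(p)$. Therefore
\[\lambda(p)+w(p)\cdot x=\lambda(p\cc x)<o(p\cc x)<\lambda(p)+w(p)\cdot(x+1)\le o(p).\]
So the intervals $[\lambda(p),o(p)]$ shrink under extension, and those of siblings are ordered by their last entries. For $p,q\in\cT_1$ of length at most $m$ we conclude that
\begin{equation}\label{kb}
p\KB q\ \Longrightarrow\ o(p)<o(q).
\end{equation}

\medskip\noindent\emph{Step 2: the new values.}
Let $b=a*s$ be available in $F$ with $h(b)=m$. By Lemma \ref{avail}, $a$ is available and $F^b\rs m\in\cT_1$. Define
\[v_F(b)=v_F(a)*\bigl(o(F^b\rs m),\,d\bigr),\]
where the degree $d$ is as follows. If $\gr(b)$ is finite, then $d=\gr(b)$. If $\gr(b)=\infty$, then $q_b=(F[b]\rs|b|,b)$ lies in $\cT_2$. The addresses in $O_{q_b}$ are closed before $b$, have $h<m$, and are available in $F$ by Lemma \ref{avail}(ii). We put
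\[d=2+\rho(q_b,v_F\rs O_{q_b}).\]
All these data depend only on $F[b]\rs m$. So (V1) holds.

\medskip\noindent\emph{Step 3: proof of} (V2).
The map $v_F$ preserves proper initial segments. So it suffices to compare available siblings $b=a*s$ and $b'=a*s'$ with $s\KB s'$. Let $i$ be the length of the longest common initial segment of $s$ and $s'$. By Lemma \ref{local}(ii), the worlds $F^b$ and $F^{b'}$ agree below $\#(a,i)$.

If $s$ properly extends $s'$, then $h(b')\le\#(a,i)<h(b)$. Otherwise $\#(a,i)$ is below both $h(b)$ and $h(b')$, and the two worlds have the values $s(i)<s'(i)$ there. In both cases $F^b\rs h(b)\KB F^{b'}\rs h(b')$. Now (\ref{kb}) gives $v_F(b)<v_F(b')$.

\medskip\noindent\emph{Step 4: proof of} (V3).
Let $b=a*s$ be as in Step 2, and write $t=v_F(b)=v_F(a)*(\sigma,d)$. The immediate subterms of $t$ are earlier values, so they are normal. The support of $d$ consists of values $v_F(c)$ with $c\lhd b$. Hence (V2) gives (N2).

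Condition (N1) is clear unless $a\ne\nil$ and $\gr(a)=\gr(b)=\infty$. In that case $F[a]$ and $F[b]$ can differ only at cells of extensions of $a$, and these cells are at least $\#(a,0)\ge|a|$. So the position used for the degree of $b$ properly extends the one used for $a$, and (N1) follows.

For (N3), let $\Lambda=\{a\}\cup\{c:c\lhd b\}$. Call a world \emph{compatible} if it agrees with $F^b$ on the cells of all addresses in $\Lambda$. We claim:
\begin{quote}
If $H$ is compatible, and $c\ne\nil$ is finished and available in $H$ with $h(c)<m$, then $G_t(v_H(c))<\sigma$.
\end{quote}
The case $H=F^b$ yields (N3). We prove the claim by induction on $h(c)$, for all $H$ at once.

Since $H[b]=F[b]$, the address $b$ is available in $H$ and $v_H(b)=t$. If $c<b$, then $v_H(c)<t$ by (V2), and $G_t(v_H(c))$ is empty.

Now assume $c\ge b$. As $h(c)<h(b)$, we cannot have $b\sqsubseteq c$. So $b\lhd c$. Suppose that $a*s'\sqsubseteq c$ for some $s'$. As $c$ is finished, we get $s'<_LH_a=s\cc\omega\cc\omega\cdots$. This implies $s'\KB s$, contrary to $b\lhd c$. Hence $a\lhd c$, and so $x\lhd c$ holds for all $x\in\Lambda$. It follows that $H^c$ is compatible.

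Outside the cells of $\Lambda$, the world $F^b$ has the largest value $\omega$. Therefore $H^c\le F^b$ holds pointwise. Write $c=c'*s'$. Then $c'\notin\Lambda$, because $c'\lhd c$ fails. The node $s'$ has a finite entry, because $s'<_LH_{c'}$. So $H^c$ is strictly smaller than $F^b$ at some cell below $h(c)$. Thus $H^c\rs h(c)<_LF^b\rs m$, and (\ref{kb}) gives
\[o(H^c\rs h(c))<\sigma.\]

The other elements of $G_t(v_H(c))$ come from the immediate subterms of $v_H(c)$. These are of three kinds:
\begin{itemize}
\item $v_H(c')$, if $c'\neq\nil$;
\item values $v_{H^c}(x)$ with $x$ finished in $H^c$;
\item values $v_H(x)$ with $x$ closed before $c$, and hence finished in $H$ by Lemma \ref{fin}(iii).
\end{itemize}
In each case the world is compatible, and the address is finished and available in it with $h<h(c)$. So the induction hypothesis applies. This proves the claim and completes the recursion.

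\medskip
Finally, the constant world $F\equiv\omega$ is sound. The positions $\pi(F\rs m)$ for $m\in\mathbb N$ extend one another, so their ranks form a descending sequence in $D(P)$.
\end{proof}

\subsection{Conclusion of the proof}
\begin{proof}[Proof of Theorem \ref{main}, (ii)$\Rightarrow$(i) and (iv)$\Rightarrow$(iii)]
By Lemma \ref{boot} we have $\ACA_0^+$. Given $Z$, form the ordered tree $\cT$.

Assume (ii), and suppose that $\cT$ satisfies the hypothesis of Proposition \ref{rank}(a). Let $\fX$ be the resulting well-ordering. Then $P=\Psi_N(\eps_{\Omega+\fX})$ is well-ordered, and so is $\eps_{P+\fX}$. There is a rank function into $\eps_{P+\fX}$, which contradicts Theorem \ref{collapse} for $S(Y)=Y+\fX$.

Hence $\cT$ has an infinite branch $f$ such that $O_f$ is well-ordered in the $\omega$-model $\fA$ of all sets arithmetical in $Z\oplus f$. Inside $\fA$ this branch is a solution. By Theorem \ref{solmodel}, applied in $\fA$, some member of $\fA$ codes a model of $\BI_N$ containing $Z$. Being a valuation is an arithmetical property, so this is really an $\omega$-model of $\BI_N$.

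Assume (iv), and suppose that there is no solution. Let $S$ be the dilator from Proposition \ref{rank}(b). By Theorem \ref{eps}, $D(Y)=\eps_{S(Y)}$ is a dilator. So $P=\Psi_N(D)$ and $D(P)$ are well-ordered, which contradicts Theorem \ref{collapse}. Thus a solution exists, and Theorem \ref{solmodel} provides the $\beta$-model.
\end{proof}

\begin{remark}
The proof does not compare $\Psi_N(D)$ with the representation systems of \cite{Ja,R90}, and we have not constructed translations between them. We also leave open whether further nesting of spines leads to a well ordering principle for $\Pi_3$ reflection.
\end{remark}

\end{document}
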